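\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rem}{\noindent\textsl{REMARK:}}

\begin{document}

\begin{abstract}
An orthogonal representation does sign retrieval if every vector is determined, up to its sign, by the absolute values of its inner products with a suitable orbit. We determine all irreducible representations of finite and compact groups with this property. Every absolutely irreducible representation does sign retrieval. Among the others it fails only for the complex and quaternionic Pauli groups, the binary dihedral groups, and two further groups of order $32$. The proof rests on a sharp bound for the proportion of zeros of a matrix coefficient with a generic window, which holds over the real and the complex numbers.
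\end{abstract}

\title[Sign Retrieval for Irreducible Representations]{Sign Retrieval for Irreducible Representations and Zeros of Matrix Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Which irreducible representations have an orbit that allows the recovery of every signal from the moduli of its coefficients? This is the basic existence question of phase retrieval with group frames. It goes back to quantum state tomography and to the inversion of spectrograms and scalograms, where the measurements are generated from a single window by a group of symmetries. So far it has been answered for particular classes of groups. In this paper we answer it for all irreducible representations on finite-dimensional real Hilbert spaces.

Let $V$ be a finite-dimensional Hilbert space over $\F=\R$ or $\F=\C$, and let $G$ be a compact, possibly finite, group of linear isometries that acts irreducibly on $V$. The matrix coefficient of a signal $x$ with respect to a window $v$ is the function $g\mapsto(x,gv)$ on $G$. For $\F=\R$ we say that $v$ \emph{does sign retrieval} if
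\[
|(x,gv)|=|(y,gv)|\quad\text{for all }g\in G\qquad\Longrightarrow\qquad y=\pm x .
\]
This property does not change when a group of isometries is replaced by its closure, or when $-I$ is adjoined. Thus the setting covers the finite-dimensional irreducible orthogonal representations of arbitrary groups, and we may assume that $-I\in G$.

By Schur's lemma the commutant $D$ of $G$ is a division algebra. For $\F=\R$ it is isomorphic to $\R$, $\C$, or the quaternions $\bH$, and $D=\R$ means that the representation is absolutely irreducible. Our main result is the following classification.

\begin{theorem}\label{main}
Let $V$ be real, and let $G\subseteq O(V)$ be compact and irreducible with $-I\in G$. No window does sign retrieval in the following cases:
\begin{itemize}
\item[(a)] $D\neq\R$, and $g^2=\pm I$ for all $g\in G$;
\item[(b)] $D\cong\bH$, $\dim V=4$, and $G$ has an abelian subgroup of index two;
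\item[(c)] $D\cong\bH$, $\dim V=8$, and $|G|=32$.
\end{itemize}
In every other case a generic window does sign retrieval. In particular, this is so for every absolutely irreducible representation.
\end{theorem}

Here and below a statement holds for \emph{generic} vectors if it holds on a non-empty Zariski-open set, hence on an open dense set of full measure. The groups in (a) are the complex Pauli groups and the extraspecial $2$-groups of minus type, which are their quaternionic counterparts. The groups in (b) are the binary dihedral groups and the normalizer of a maximal torus in $SU(2)$. Case (c) consists of one group from (a) and two isolated examples.

Sign retrieval fails exactly when the zero sets of two non-zero signals cover $G$. We are thus led to ask how often a matrix coefficient can vanish. Let $\mu$ be the normalized Haar measure on $G$, and set $\delta=\dim_\F D$ and $d=\dim_DV$.

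\begin{theorem}\label{zeros}
Let $\F=\R$ or $\F=\C$. For generic $v\in V$ and all $x\neq0$,
\begin{equation}\label{eq:zeros}
\mu\{g\in G:(x,gv)=0\}\le\frac{d+1-2/\delta}{2d}.
\end{equation}
For every possible pair $(\F,\delta)$ the bound is attained by some group whenever $d$ is a power of $2$.
\end{theorem}

For $\delta=1,2,4$ the right-hand side equals $\frac12-\frac1{2d}$, $\frac12$, and $\frac12+\frac1{4d}$. The first value lies below the critical proportion $\frac12$, and this has the following consequence.

\begin{corollary}\label{half}
Let $G$ be finite, and let $V$ be either complex and irreducible or real and absolutely irreducible. For generic $v$ and every $S\subseteq G$ with $|S|\ge|G|/2$, the vectors $gv$, $g\in S$, span $V$.
\end{corollary}

For $\delta=2$ and $\delta=4$ the bound alone is not sufficient. The larger part of the paper describes the zero sets of measure at least $\frac12$ and decides when two of them cover the group.

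Sign retrieval for frames was introduced by Balan, Casazza, and Edidin~\cite{BCE}, who characterized it by the \emph{complement property}: for every partition of the frame into two parts, one part spans. The closest predecessors of Theorem~\ref{main} that we know are due to Bartusel, F\"uhr, and Oussa~\cite{BFO}. They formulated sign retrieval as a property of representations and proved it for the affine groups of prime fields and for doubly transitive permutation groups. Their argument for affine groups uses the full spark orbits of Malikiosis and Oussa~\cite{MO}. Such orbits do not exist in general, not even for Gabor frames on non-cyclic groups~\cite{Mal}, and Theorem~\ref{zeros} is a substitute that is available for every group. The proportion of zeros of matrix coefficients was studied for $p$-groups by F\"uhr and Oussa~\cite{FO}.

Over the complex numbers, windows for phase retrieval have been found for projective representations of finite abelian groups~\cite{LJBCH}, for affine groups~\cite{BFO}, for classes of nilpotent groups~\cite{FO}, and for wavelet transforms~\cite{Fu}; see also~\cite{CH}. Corollary~\ref{half} gives the complement property for every irreducible unitary representation of a finite group. Over $\C$ this property is only necessary for phase retrieval, and we do not settle the complex problem.

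Our method imports a tool from linear algebra, namely the theory of intransitive operator spaces of Atkinson and Lloyd~\cite{AL,At} and its extension to division algebras by de Seguins Pazzis~\cite{dSP}. The dimension bound in Proposition~\ref{count} is theirs, and so is the principle that spaces of nearly maximal dimension are defined by a symmetry condition. We prove the versions that we need. From group theory we use a theorem of Liebeck and MacHale~\cite{LM} and the list of the groups of order $16$.

Section~2 contains the background on representations and operator spaces. Theorem~\ref{zeros} is proved in Section~3. Section~4 determines the structure of large zero sets, and Section~5 derives the classification and treats the exceptional groups.

\section{Prerequisites}

\subsection{Irreducible Representations}\label{s:rep}

We refer to~\cite{BD} for the facts in this subsection. The $\F$-span of $G$ is the simple algebra $\cA=\operatorname{End}_D(V)$, which has dimension $\delta d^2$ over $\F$. We equip it with the inner product $[A,B]=\tr_\F(AB^*)$. Both $D$ and $\cA$ are closed under adjoints. Consequently the orthogonal complement of a $D$-subspace is a $D$-subspace, and the orthogonal projection onto a $D$-subspace belongs to $\cA$.

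Let $\F=\R$ and $\delta\ge2$. An element of $D$ with square $-I$ turns $V$ into a complex Hilbert space $E$, whose inner product $\langle\cdot,\cdot\rangle$ is linear in the first variable and has real part $(\cdot,\cdot)$. The group $G$ acts on $E$ by unitary operators and irreducibly. Put $N=\dim_\C E$.

If $\delta=2$, then $N=d$ and $\cA=\operatorname{End}_\C(E)$. If $\delta=4$, then $N=2d$, and there is an antiunitary operator $J\in D$ with $J^2=-I$ such that
\[
\cA=\{M\in\operatorname{End}_\C(E):MJ=JM\}.
\]
This is a real form of $\operatorname{End}_\C(E)$. In this case the center of $G$ is contained in $\{\pm I\}$, and the character $\chi$ of $E$ is real and satisfies the Frobenius--Schur formula $\int_G\chi(g^2)\,d\mu(g)=-1$.

We call a subset of $G$ \emph{saturated} if it is a union of connected components. Since $G$ is a compact Lie group, it has only finitely many saturated subsets. In a finite group all subsets are saturated.

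\subsection{Intransitive Spaces of Operators}

\begin{definition}
An $\F$-linear space $\cS$ of operators on $V$ is \emph{intransitive} if $\cS v\neq V$ for all $v\in V$. A set of operators is intransitive if its span is. A vector $v$ is \emph{regular} for $\cS$ if $\dim\cS v$ is maximal.
\end{definition}

The regular vectors form a non-empty Zariski-open set. The next lemma goes back to Flanders~\cite{Fl}.

\begin{lemma}\label{tangent}
If $v$ is regular for $\cS$, and if $M\in\cS$ satisfies $Mv=0$, then $MV\subseteq\cS v$.
\end{lemma}

\begin{proof}
Choose $M_1,\dots,M_r\in\cS$ such that the vectors $M_jv$ form a basis of $\cS v$, and let $u\in V$. For $t\neq0$ the $r+1$ vectors $M_j(v+tu)$ and $Mu=t^{-1}M(v+tu)$ lie in $\cS(v+tu)$, so they are linearly dependent. Letting $t\to0$ we find that $Mu\in\cS v$.
\end{proof}

For an intransitive subspace $\cS\subseteq\cA$ we use the following notation throughout. If $v$ is regular, then $C(v)=(\cS v)^\perp\neq\{0\}$. The $D$-span of all these spaces is denoted by $X$, its dimension over $D$ by $l$, and the orthogonal projection onto $X$ by $P$.

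\begin{proposition}[\cite{AL,dSP}]\label{count}
If $\cS\subseteq\cA$ is intransitive, then
\[
\dim_\F P\cS\le\frac{\delta\,l(l+1)}2-l .
\]
\end{proposition}

\begin{proof}
If $v$ is regular for $\cS$, then $P\cS v$ is the orthogonal complement of $C(v)$ in $X$. Its dimension is constant on the dense set of regular vectors, so $v$ is also regular for $P\cS$.

Choose regular vectors $v_1,\dots,v_l$ and $x_j\in C(v_j)$ such that $x_1,\dots,x_l$ is a basis of $X$ over $D$. Let
\[
\cS_j=\{M\in P\cS:Mv_1=\dots=Mv_j=0\},\qquad 0\le j\le l.
\]
By Lemma~\ref{tangent} the range of $M\in\cS_j$ is orthogonal to $x_1,\dots,x_j$. Being a $D$-subspace, it is orthogonal to $X_j=Dx_1+\dots+Dx_j$. In particular $\cS_l=\{0\}$. Furthermore, $\cS_{j-1}v_j$ is a subspace of $X$ that is orthogonal to $X_{j-1}$ and to $x_j\notin X_{j-1}$. Therefore
\begin{equation}\label{eq:step}
\dim\cS_{j-1}-\dim\cS_j=\dim\cS_{j-1}v_j\le\delta(l-j+1)-1 .
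\end{equation}
Summation over $j$ gives the claim.
\end{proof}

\subsection{Finite Groups}

We need two facts. The first is a consequence of the classification in~\cite{LM}. The second can be read from the list of the fourteen groups of order $16$, see~\cite{HS}.

\begin{proposition}\label{groups}
(i) If an automorphism of a finite group inverts more than half of the elements, then the group has an abelian subgroup of index at most two, or it is nilpotent of class two.

(ii) Let $H$ be a group of order $16$ in which the equation $h^2=1$ has $6$, $8$, or $10$ solutions. Then $H$ is dihedral, semidihedral, $C_4\times C_2^2$, the central product $C_4\circ D_8$, or $C_2^2\rtimes C_4$. The first two groups have an element of order $8$, and the next two have a central element of order $4$. The last group is generated by two elements $b,c$ such that $(bc)^2=1$ and $b^2,c^2$ are distinct central involutions.
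\end{proposition}

\section{Zeros of Matrix Coefficients}

In this section we show that the zero sets for a generic window are intransitive, and we compare the measure of an intransitive set with the dimension of its span.

\begin{lemma}\label{generic}
There is a non-empty Zariski-open set $\Omega\subseteq V$ with the following property. For $v\in\Omega$ and $x\neq0$, the set $\{g\in G:(x,gv)=0\}$ is the union of a saturated intransitive set and a set of measure zero.
\end{lemma}

\begin{proof}
Let $\Omega$ consist of the vectors that are regular for the span of each of the finitely many saturated sets. A matrix coefficient is real-analytic, so on each component of $G$ it vanishes either identically or on a set of measure zero. Let $S$ be the union of the components on which $(x,gv)$ vanishes identically. Then $Sv$ does not span $V$. Since $v$ is regular for the span of $S$, the set $S$ is intransitive.
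\end{proof}

\begin{proposition}\label{measure}
Let $S\subseteq G$ be saturated and intransitive, with span $\cS$. Then
\begin{equation}\label{eq:measure}
\mu(S)\le\frac{\dim_\F P\cS}{\delta\,l\,d}\le\frac{l+1-2/\delta}{2d}.
\end{equation}
If $X=V$ and the first inequality is an equality, then $[g,s]=0$ for all $s\in S$ and $g\in G\setminus S$.
\end{proposition}

\begin{proof}
The operator $\Phi A=\int_G[A,g]\,g\,d\mu(g)$ on $\cA$ is self-adjoint and commutes with left and right multiplication by $G$. Its eigenspaces are two-sided ideals, so $\Phi$ is a scalar. Its trace is $\int_G[g,g]\,d\mu(g)=\delta d$, and thus the scalar is $1/d$.

The map $A\mapsto PA$ is an orthogonal projection of $\cA$. Let $Q$ be the orthogonal projection of $\cA$ onto $P\cS$. For $g\in S$ we have $Qg=Pg$ and $\|Pg\|^2=\delta l$. Consequently
\[
\frac{\dim P\cS}{d}=\tr(Q\Phi)=\int_G\|Qg\|^2\,d\mu(g)
=\delta l\,\mu(S)+\int_{G\setminus S}\|Qg\|^2\,d\mu(g).
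\]
This proves the first inequality. Since $G\setminus S$ is open, it also proves the assertion about equality. The second inequality is Proposition~\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeros} and Corollary~\ref{half}]
Since $l\le d$, the estimate~\eqref{eq:zeros} follows from Lemma~\ref{generic} and Proposition~\ref{measure}. If $\delta=1$, it shows that no hyperplane contains $gv$ for half of the elements $g$. This is Corollary~\ref{half}.

For the sharpness let $\F=\R$ and $d=2^k$. Take the tensor product of $k$ copies of the symmetry group of the square, acting on $\R^2$, with the group $\{\pm1\}$ on $\R$, the group $\{\pm1,\pm i\}$ on $\C$, or the quaternion group on $\bH$. The resulting group $G$ is irreducible with $\delta=1$, $2$, or $4$. Up to sign its elements form an orthogonal basis of $\cA$, and each of them is symmetric or skew-symmetric. The skew-symmetric part of $\cA$ has dimension $\delta d(d+1)/2-d$. Hence the proportion of skew-symmetric elements of $G$ equals the right-hand side of~\eqref{eq:zeros}, and for these elements $(v,gv)=0$ for every $v$. For $\F=\C$ we complexify the example with $\delta=1$ and take $x=\bar v$.
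\end{proof}

\section{The Structure of Large Zero Sets}

From now on $\F=\R$ and $-I\in G$. In this section $\delta=2$ or $\delta=4$, and we use the complex space $E$ of Section~\ref{s:rep}. After choosing an orthonormal basis we identify operators on $E$ with matrices. We write $M^\dagger=M^*$ if $\delta=2$, and $M^\dagger=M^T$ if $\delta=4$. For an invertible matrix $B$ we set
\[
\Sigma_B=\{g\in G:(Bg)^\dagger=Bg\}.
\]
We will see that these sets are intransitive and that, outside case (c) of Theorem~\ref{main}, every saturated intransitive set of measure at least $\frac12$ is contained in one of them.

For $\delta=4$ it is convenient to complexify. The map $v\mapsto(v,Jv)$ identifies $V$ with a real form of $E\oplus E$. If $\cS\subseteq\cA$ is a real subspace and $\cS_\C\subseteq\operatorname{End}_\C(E)$ is its complex span, then
\[
\dim_\R\cS v=\dim_\C\{(Mv,MJv):M\in\cS_\C\}.
\]
A real form is Zariski-dense. Therefore $\cS$ is intransitive on $V$ if and only if the diagonal action of $\cS_\C$ on $E\oplus E$ is intransitive. Moreover, $v$ is regular for $\cS$ if and only if $(v,Jv)$ is regular for this action.

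\begin{lemma}\label{sigma}
The set $\Sigma_B$ is intransitive. If $s$ and $sh$ belong to $\Sigma_B$, then $sh^k\in\Sigma_B$ for all $k\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $g\in\Sigma_B$. If $\delta=2$, then $\langle Bgv,v\rangle$ is real, so $(gv,iB^*v)=0$ for all $v$. If $\delta=4$, then $w^TB\,gu-u^TB\,gw=0$ for all $u,w\in E$. In both cases the intransitivity follows.

For the second claim put $B'=Bs$. The assumption says that $B'^\dagger=B'$ and $B'h=h^\dagger B'$. Then $B'h^k=(h^k)^\dagger B'=(B'h^k)^\dagger$.
\end{proof}

\subsection{The Complex Type}

\begin{proposition}\label{complex}
Let $\delta=2$, and let $S\subseteq G$ be saturated and intransitive with $\mu(S)\ge\frac12$. Then $\mu(S)=\frac12$, the span $\cS$ of $S$ has dimension $d^2$, and $S\subseteq\Sigma_B$ for some invertible $B$.
\end{proposition}

\begin{proof}
By~\eqref{eq:measure} we have $\mu(S)=\frac12$, $l=d$, and $\dim\cS=d^2$. Choose the pairs $(v_a,x_a)$, $1\le a\le d$, as in the proof of Proposition~\ref{count}. For every ordering of these pairs all inequalities~\eqref{eq:step} are equalities, so that $\dim\cS_j=(d-j)^2$. In particular $\cS_{j-1}v_j\neq\{0\}$ for all $j$, and hence $v_1,\dots,v_d$ is a basis of $E$.

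We describe $M\in\cS$ by the matrix $m_{ab}=\langle Mv_b,x_a\rangle$ and write $e_{ab}$ for the matrix units. The diagonal entries are purely imaginary, because $x_a\in C(v_a)$. By Lemma~\ref{tangent}, if the $a$-th column vanishes, then so does the $a$-th row.

The elements of $\cS$ that vanish outside the $a$-th column form a space of dimension one, which must be $i\R e_{aa}$. For $a\neq b$, the elements that vanish outside the columns $a$ and $b$ form a space of dimension four. Those among them with zero diagonal form a space of dimension two and have the shape $ze_{ba}+z'e_{ab}$, where $z=0$ if and only if $z'=0$. Thus there is a real-linear bijection $L_{ab}$ of $\C$ such that
\[
ze_{ba}+L_{ab}(z)e_{ab}\in\cS\qquad\text{for all }z\in\C .
\]

Now let $v=\sum\alpha_av_a$ be regular with all $\alpha_a\neq0$, and let $x=\sum\xi_ax_a$ be a non-zero vector in $C(v)$. Then $\operatorname{Re}\sum_{a,b}m_{ab}\alpha_b\bar\xi_a=0$ for all $M\in\cS$. The matrices $ie_{aa}$ show that $\xi_a=t_a\alpha_a$ with $t_a\in\R$. With $\omega=\bar\alpha_a\alpha_b$ the off-diagonal matrices give
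\[
t_b\operatorname{Re}(z\bar\omega)+t_a\operatorname{Re}\big(L_{ab}(z)\omega\big)=0\qquad\text{for all }z\in\C .
\]
Hence $t_a=0$ if and only if $t_b=0$, and so all $t_a$ are non-zero. Define a real-linear map $K$ of $\C$ by $\operatorname{Re}(L_{ab}(z)\omega)=\operatorname{Re}(z\overline{K\omega})$. The last display says that $K\omega=-(t_b/t_a)\omega$. As $v$ varies, $\omega$ runs through a dense subset of $\C$. Therefore $K$ is a real scalar, and $t_b/t_a$ does not depend on $v$.

Fix such numbers $t_a$, and define an invertible complex-linear map $T$ by $Tv_a=t_ax_a$. Then $\operatorname{Re}\langle Mv,Tv\rangle=0$ for all $M\in\cS$ and a dense set of vectors $v$. Thus $T^*M$ is skew-Hermitian, and we may take $B=iT^*$.
\end{proof}

\subsection{The Quaternionic Type}

For $\delta=4$ the span of $S$ may have any dimension between $2d^2$ and $2d^2+d$, so we need more than the case of equality in Proposition~\ref{count}. We repeat the counting argument on $E$, adding one complex vector at a time.

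Let $\cT\subseteq\operatorname{End}_\C(E)$ be a complex subspace that is intransitive on $E\oplus E$. A \emph{relation} at a regular pair $(u,w)$ is a pair of functionals $(\xi,\eta)\in E^*\times E^*$ with
\[
\xi(Mu)+\eta(Mw)=0\qquad\text{for all }M\in\cT .
\]
The relations at $(u,w)$ form a space whose dimension $\rho\ge1$ is the same for all regular pairs.

\begin{proposition}\label{pairs}
Let $N\ge3$, and assume that
\begin{itemize}
\item[(i)] $\cT u=E$ for generic $u\in E$;
\item[(ii)] the components of all relations span $E^*$;
\item[(iii)] on a Zariski-dense set of regular pairs there is a relation with linearly independent components.
\end{itemize}
Then either there is an invertible matrix $B$ such that $BM$ is symmetric for all $M\in\cT$, or
\begin{equation}\label{eq:gap}
\dim_\C\cT\le\frac{N(N-1)}2+3-\rho .
\end{equation}
\end{proposition}

\begin{proof}
For $u_1,\dots,u_j\in E$ let $\cT_j=\{M\in\cT:Mu_1=\dots=Mu_j=0\}$, and put
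\begin{align*}
A_j(u_1,\dots,u_j)&=\{\eta\in E^*:\eta\circ M=0\text{ for all }M\in\cT_j\},\\
Y_j(u_1,\dots,u_j;w)&=\{\eta\in E^*:\eta(Mw)=0\text{ for all }M\in\cT_j\}.
\end{align*}
All arguments are taken to be generic, so that $A_j$ and $Y_j$ are rational maps into Grassmannians. The span of the values of such a map is the same on every non-empty Zariski-open subset of its domain. In particular, (ii) remains true if only generic pairs are used. With $y_j=\dim Y_j$ we have
\begin{equation}\label{eq:sum}
\dim\cT=\sum_{j=0}^{N-1}\dim\cT_ju_{j+1}=\sum_{j=0}^{N-1}(N-y_j).
\end{equation}
By (i), $y_0=0$. The space $Y_1(u;w)$ consists of the second components of the relations at $(u,w)$, and by (i) a relation is determined by its second component. Hence $y_1=\rho$.

Lemma~\ref{tangent}, applied to $\cT_j$, gives the first of the inclusions
\begin{equation}\label{eq:chain}
\begin{split}
Y_j(u_1,\dots,u_j;u_{j+1})&\subseteq A_{j+1}(u_1,\dots,u_{j+1})\\
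&\subseteq Y_{j+1}(u_1,\dots,u_{j+1};w)\supseteq Y_j(u_1,\dots,u_j;w),
\end{split}
\end{equation}
and the other two follow from the definitions. The map $A_j$ is symmetric in its arguments. For $j\ge2$ its value therefore contains both components of every relation at $(u_1,u_2)$. We conclude from (ii):
\begin{equation}\label{eq:const}
\text{if $j\ge2$ and $A_j$ does not depend on $u_j$, then $A_j=E^*$.}
\end{equation}

\emph{Step 1. If $j\ge1$ and $y_j<N$, then $y_{j+1}>y_j$.} Otherwise the four spaces in~\eqref{eq:chain} have the same dimension and coincide. The last of them does not depend on $u_{j+1}$. By~\eqref{eq:const} they are equal to $E^*$, contrary to $y_j<N$.

\emph{Step 2. The case $y_2\ge3$.} By Step~1 we have $y_j\ge j+1$ for $2\le j\le N-1$. Then~\eqref{eq:sum} yields
\[
\dim\cT\le N+(N-\rho)+\frac{(N-2)(N-3)}2,
\]
which is~\eqref{eq:gap}.

\emph{Step 3. The case $y_2\le2$.} By Step~1 we have $y_1=1$ and $y_2=2$, and by (iii) we have $\dim A_2\ge2$. Hence
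\[
A_2(u_1,u_2)=Y_2(u_1,u_2;w)\supseteq Y_1(u_1;w).
\]
If the line $Y_1(u_1;w)$ varied with $w$, then these lines would span $A_2(u_1,u_2)$. This plane would then not depend on $u_2$, which contradicts~\eqref{eq:const} because $N\ge3$. Thus $Y_1(u;w)=Z(u)$ depends on $u$ only.

Fix a generic $u$ and a non-zero $\eta\in Z(u)$. For generic $w$ there is a functional $\beta_uw\in E^*$ such that
\begin{equation}\label{eq:beta}
(\beta_uw)(Mu)=\eta(Mw)\qquad\text{for all }M\in\cT .
\end{equation}
By (i) it is unique and non-zero, and it spans $Y_1(w;u)=Z(w)$. The vectors $w$ for which~\eqref{eq:beta} can be solved form a subspace, which must be all of $E$. Therefore $\beta_u:E\to E^*$ is a linear map, and $\beta_uu=\eta$. By (ii) it is surjective, hence invertible.

For two generic vectors $u$ and $u'$, a generic $w$ is an eigenvector of $\beta_u^{-1}\beta_{u'}$, so this operator is a scalar. After rescaling $\eta$ for each $u$, we may assume that $\beta_u=\beta$ does not depend on $u$. Now~\eqref{eq:beta} reads $(\beta w)(Mu)=(\beta u)(Mw)$, and by continuity this holds for all $u$ and $w$. If we write $(\beta w)(z)=w^TBz$, then $BM$ is symmetric for all $M\in\cT$.
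\end{proof}

\begin{proposition}\label{quaternion}
Let $\delta=4$, and let $S\subseteq G$ be saturated and intransitive with $\mu(S)\ge\frac12$. Then $S\subseteq\Sigma_B$ for some invertible $B$, or else $\dim V=8$ and $|G|=32$.
\end{proposition}

\begin{proof}
Let $\cS$ be the real span of $S$. By~\eqref{eq:measure} we have $l=d$, that is, $X=V$, and $\dim\cS\ge2d^2=N^2/2$.

Suppose that $N=2$. Then $\cA\cong\bH$, and there is a non-zero, hence invertible, $A\in\cA$ that is orthogonal to $\cS$. For $g\in S$ the $2\times2$ matrix $A^*g$ has trace zero, so $Bg$ is symmetric for $B=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)A^*$.

Now let $N\ge4$. We check the assumptions of Proposition~\ref{pairs} for $\cT=\cS_\C$. Proposition~\ref{measure}, applied to the complex representation $E$, shows that a saturated set of measure at least $\frac12$ is not intransitive on $E$. This is (i). If $v\in V$ is regular and $0\neq x\in C(v)$, then
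\[
\langle Mv,x\rangle+\langle MJv,Jx\rangle=2\operatorname{Re}\langle Mv,x\rangle=0\qquad\text{for }M\in\cS .
\]
Thus $(\langle\cdot,x\rangle,\langle\cdot,Jx\rangle)$ is a relation at $(v,Jv)$. Since $x$ and $Jx$ form a complex basis of $Dx$ and $X=V$, we obtain (ii) and (iii).

Assume that $S$ is not contained in any $\Sigma_B$. Then~\eqref{eq:gap} gives $N/2\le3-\rho$. Hence $N=4$, $\rho=1$, and $\dim\cS=8$. In particular, $C(v)$ is a real line for every regular $v$, and the first inequality in~\eqref{eq:measure} is an equality.

Let $h\in G$ with $\chi(h)\neq0$. For $s\in S$ we have $[hs,s]=2\chi(h)\neq0$, so $hs\in S$ by Proposition~\ref{measure}. It follows that $h\cS=\cS$ and $hC(v)=C(v)$. Therefore each line $C(v)$ lies in $\ker(h-I)$ or in $\ker(h+I)$. Both conditions on $v$ are Zariski-closed in the irreducible set of regular vectors, so one of them holds for all regular $v$. The two kernels are $D$-subspaces and $X=V$, whence $h=\pm I$.

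Thus $\chi$ vanishes outside $\{\pm I\}$. From $1=\int_G\chi^2\,d\mu=16\,\mu(\{\pm I\})$ we conclude that $G$ has order $32$.
\end{proof}

\section{Retrieval Results}

We first restate the complement property of~\cite{BCE} for generic orbits.

\begin{lemma}\label{cover}
If $G$ is the union of two intransitive sets, then no window does sign retrieval. If $G$ is not the union of two saturated intransitive sets, then a generic window does sign retrieval.
\end{lemma}

\begin{proof}
The identity $(x,gv)^2-(y,gv)^2=(x+y,gv)(x-y,gv)$ shows that $v$ fails to do sign retrieval if and only if there are non-zero $x_1,x_2\in V$ with $(x_1,gv)(x_2,gv)=0$ for all $g\in G$. This gives the first claim. If some $v$ in the set $\Omega$ of Lemma~\ref{generic} fails, then two saturated intransitive sets cover $G$ up to a set of measure zero, and hence they cover $G$.
\end{proof}

Theorem~\ref{main} now follows from Lemma~\ref{cover} and the next two theorems.

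\begin{theorem}\label{necessary}
If $G$ is the union of two saturated intransitive sets, then one of the cases (a), (b), (c) of Theorem~\ref{main} occurs.
\end{theorem}

\begin{proof}
Assume that (c) does not hold. Among all coverings $G=S_1\cup S_2$ by saturated intransitive sets choose one for which $\mu(S_1)$ is maximal. Then $\mu(S_1)\ge\frac12$, so $\delta\ge2$ by Proposition~\ref{measure}. Left translation preserves intransitivity, and we may assume that $I\in S_1$.

By Propositions~\ref{complex} and~\ref{quaternion} there is an invertible $B$ with $S_1\subseteq\Sigma_B$. Since $I\in S_1$, we have $B^\dagger=B$. The map $\theta(M)=B^{-1}M^\dagger B$ is a real-linear anti-automorphism of $\operatorname{End}_\C(E)$ that fixes every element of $S_1$. Consequently
\begin{equation}\label{eq:commute}
g,\ h,\ gh\in S_1\quad\Longrightarrow\quad gh=\theta(gh)=hg .
\end{equation}
Moreover, a central element of $G$ that lies in $S_1$ is $\pm I$. For $\delta=4$ there are no other central elements, and for $\delta=2$ this follows from $\theta(\lambda I)=\bar\lambda I$.

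\emph{Case 1: $G$ is finite and $\mu(S_1)>\frac12$.} Then $\delta=4$ and $S_1$ generates $G$. Thus $\theta(G)=G$, and $g\mapsto\theta(g)^{-1}$ is an automorphism of $G$ that inverts more than half of the elements. We apply Proposition~\ref{groups}(i). The group $G$ is not abelian, because $N\ge2$. If it has an abelian subgroup of index two, then $N=2$, and (b) holds. If it is nilpotent of class two, then all commutators lie in $\{\pm I\}$. Hence all squares are central, and (a) holds.

\emph{Case 2: $G$ is infinite or $\mu(S_1)=\frac12$.} If $G$ is infinite, let $K$ be its identity component. If $G$ is finite, let $K$ be the subgroup generated by all squares. We claim that
\begin{equation}\label{eq:inv}
S_1K=S_1 .
\end{equation}
For infinite $G$ this holds because $S_1$ is saturated. Let $G$ be finite. By the maximality of $\mu(S_1)$, both sets have measure $\frac12$, so they are disjoint. By Propositions~\ref{complex} and~\ref{quaternion}, $S_2$ is also contained in a set $\Sigma_{B'}$. Since $\Sigma_B$ and $\Sigma_{B'}$ are intransitive, maximality gives $S_1=\Sigma_B$ and $S_2=\Sigma_{B'}$.

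Let $s\in S_1$ and $h\in G$. If $sh\in S_1$, then $sh^2\in S_1$ by Lemma~\ref{sigma}. If $sh\in S_2$, then again $sh^2\in S_1$. Indeed, otherwise $sh$ and $(sh)h$ lie in $S_2$, and Lemma~\ref{sigma} gives $s=(sh)h^{-1}\in S_2$. This proves~\eqref{eq:inv}.

By~\eqref{eq:inv} and~\eqref{eq:commute}, the group $K$ is contained in $S_1$ and commutes with $S_1$. If $S_1$ generates $G$, then $K$ is central, so $K\subseteq\{\pm I\}$. Then $G$ is finite and (a) holds.

Otherwise $S_1$ is itself a subgroup of index two. It is abelian by~\eqref{eq:commute}, so $N\le2$. For $\delta=4$ this is (b). For $\delta=2$ the real span of $S_1$ has dimension $N^2$ by Proposition~\ref{complex}. It consists of simultaneously diagonalizable matrices, and it does not contain $iI$, because it is fixed by $\theta$. Thus $N^2<2N$, that is, $N=1$. Then $S_1=\{\pm I\}$ and $G=\{\pm I,\pm iI\}$, and (a) holds.
\end{proof}

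\rem\ For an absolutely irreducible representation the recovery tolerates missing data. By Theorem~\ref{zeros} the union of two zero sets has measure at most $1-1/d$. Hence, for a generic window, every signal is still determined up to sign after any set of measurements of measure less than $1/d$ has been discarded.

\medskip

It remains to show that the exceptions are genuine. In case (a) the failure cannot be seen by counting measurements: there are $\delta d^2$ elements up to sign in a space of dimension $\delta d$.

\begin{theorem}\label{exceptions}
In each of the cases (a), (b), (c) of Theorem~\ref{main}, the group $G$ is the union of two intransitive sets.
\end{theorem}

\begin{proof}
(a) Choose a skew-symmetric $j\in D\setminus\{0\}$. If $g^2=-I$, then $g$ is skew-symmetric, and $(v,gv)=0$ for all $v$. If $g^2=I$, then $g$ is symmetric and commutes with $j$. Hence $j^*g$ is skew-symmetric, and $(jv,gv)=0$ for all $v$.

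(b) The abelian subgroup spans a commutative subalgebra of $\cA\cong\bH$. Thus each of its two cosets spans a space of dimension at most two, which is intransitive on $V\cong\R^4$.

(c) We have $\sum_g\chi(g)^2=32$ and $\chi(\pm I)=\pm4$, so $\chi$ vanishes outside $\{\pm I\}$. Consequently a set of representatives of $H=G/\{\pm I\}$ is an orthogonal basis of the $16$-dimensional algebra $\cA$.

\emph{Step 1. If a set $T$ of eight basis elements is intransitive, then so is the complementary set $T'$.} Let $u\in V$. Since $d=2$, there is a non-zero $v$ orthogonal to $Du$. Choose $x\neq0$ orthogonal to $Tv$. The functional $M\mapsto(Mv,x)$ on $\cA$ is non-zero, so it equals $[M,R]$ for some non-zero $R\in\cA$. It vanishes on $T$, whence $R$ lies in the span of $T'$. Let $P_v$ be the orthogonal projection onto $Dv$. The functional takes the same value at $M$ and at $MP_v$, so $R=RP_v$ and $Ru=0$. Therefore the eight vectors $gu$, $g\in T'$, are linearly dependent and do not span $V\cong\R^8$.

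\emph{Step 2. There is an intransitive set of eight basis elements.} Let $t_\pm$ be the number of basis elements $g$ with $g^2=\pm I$. The Frobenius--Schur formula gives $8(t_+-t_-)=-32$, that is, $t_-=t_++4$. If $t_+\ge4$, there are at least eight skew-symmetric basis elements, and we are done.

Otherwise $t_+\in\{1,2,3\}$, and $h^2=1$ has $6$, $8$, or $10$ solutions in $H$. The group $H$ has no element of order $8$, since an abelian subgroup of index two in $G$ would force $N\le2$. It has no central element of order $4$, since the square of a lift of such an element would be central in $G$. By Proposition~\ref{groups}(ii), $G$ is generated by $-I$ and two elements $b,c$ that satisfy
\begin{equation}\label{eq:pres}
b^4=\varepsilon_1I,\quad c^4=\varepsilon_2I,\quad(bc)^2=\varepsilon_3I,\quad b^2c=-cb^2,\quad c^2b=-bc^2,
\end{equation}
with signs $\varepsilon_1,\varepsilon_2,\varepsilon_3$. The last two relations hold because $b^2$ and $c^2$ are central in $H$ but not in $G$.

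Together with the requirement that $-I$ be a central involution, these are defining relations. Indeed, in the group that they define, $-I$, $b^2$, and $c^2$ generate a normal subgroup of order at most $8$, and the quotient has order at most $4$. The relations~\eqref{eq:pres} remain true when all words are read backwards. Hence reversal of words defines an anti-automorphism $\theta$ of $G$ that fixes $b$, $c$, and $-I$.

Since $b^4=\pm I$ and $\chi(b)=\chi(b^2)=\chi(b^3)=0$, the operator $b$ has four distinct eigenvalues on $E$. Choose an orthonormal basis in which $b$ is diagonal. The representation $g\mapsto\theta(g)^T$ has the character $\chi$, so there is an invertible $B$ with $Bg=\theta(g)^TB$ for all $g\in G$. This matrix commutes with $b$, so it is diagonal and thus symmetric. It follows that every fixed point of $\theta$ lies in $\Sigma_B$. The palindromes
\[
I,\quad b,\quad b^2,\quad b^3,\quad c,\quad c^2,\quad c^3,\quad bc^2b
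\]
are fixed by $\theta$ and have distinct images in $H$. By Lemma~\ref{sigma} they form the required intransitive set.
\end{proof}

\end{document}
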